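\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\setlist{noitemsep,topsep=2pt}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kT}{k_{\mathrm B}T}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Gassoc}{\Delta G^{\mathrm{assoc}}}

\title{Roll the pizza, don't slice it: A short proof that the nearest
neighbour model of multiple nucleic acid strands is magnifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partition function of a set of DNA or RNA strands adds up the Boltzmann
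weights of their secondary structures. Its \emph{magnified} version does the
same after multiplying every free energy by a number $\alpha$. When some strands
are identical, the free energy includes a global penalty for rotational symmetry.
Dirks, Bois, Schaeffer, Winfree and Pierce [SIAM Review, 2007] account for this
penalty with one division, which is valid for $\alpha=1$. Shalaby and Woods
[arXiv, 2026] recently handled general $\alpha$ in $\OO(N^3(c-1)!)$ time and
$\OO(N^2)$ space, for $c=\OO(1)$ strands with $N$ bases. They cut symmetric
structures into slices, and design a recursion that avoids counting a structure
once for each way of cutting it.

We give a short proof of their theorem that needs no cuts and no new recursion.
It has three steps:
\begin{itemize}
\item The magnified partition function is an explicit linear combination of sums
over $d$-fold symmetric structures.
\item A $d$-fold symmetric structure is the same thing as a structure on $N/d$
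bases with one marked loop.
\item Marking one loop is differentiation, so the classical symmetry-naive
algorithm, run on dual numbers, computes these sums.
\end{itemize}
\end{abstract}

\section{Introduction}

Strands of DNA and RNA bind by pairing complementary bases, and both biologists
and molecular programmers need to predict which pairings form at equilibrium.
There are exponentially many candidates, but dynamic programming can sum over
them as long as their energies are built from local pieces. This paper is about
the one term of the standard energy model that is not local.

\subsection{Background: the nearest neighbour model and magnification}

In the nearest neighbour model, the base pairs of a connected, unpseudoknotted
secondary structure $S$ on $c$ strands divide it into \emph{loops} $\ell$, and
its free energy is
\begin{equation}\label{eq:energy}
\Delta G(S)=\sum_{\ell\in S}\Delta G(\ell)+(c-1)\Gassoc+\kT\log R(S).
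\end{equation}
Here $\Gassoc$ is an association penalty, $k_{\mathrm B}$ is Boltzmann's
constant, $T$ is temperature, and $R(S)$ is the number of rotations that preserve
$S$ when identical strands are not told apart. Write $\Omega$ for the set of
distinct structures. Ducloz, Shalaby and Woods~\cite{DSW} asked whether the model
is \emph{magnifiable}, that is, whether one can efficiently compute
\begin{equation}\label{eq:Qalpha}
Q_\alpha=\sum_{S\in\Omega}\e^{-\alpha\Delta G(S)/\kT}.
\end{equation}
The value $Q_1$ is the usual partition function, and $Q_0$ counts structures. For
large $\alpha$, the value $Q_\alpha$ reveals the minimum free energy (MFE) and the
number of structures at each energy level~\cite{DSW,SW26}.

\subsection{The challenge of magnifying the symmetry penalty}

Dirks et al.~\cite{Dirks}, building on McCaskill~\cite{McCaskill}, sum over
structures by dynamic programming while treating all strands as distinct. If the
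circular ordering of the strands has $v$ rotational symmetries, this counts $S$
exactly $v/R(S)$ times. The correct weight of $S$ contains the factor
$R(S)^{-\alpha}$, so for $\alpha=1$ it is enough to divide the total by $v$. For
other $\alpha$, the symmetric structures have to be summed separately.

Hofacker, Reidys and Stadler~\cite{HRS} studied symmetric structures and computed
the MFE, symmetry term included, for circular RNA and for two strands. Shalaby
and Woods did so for $\OO(1)$ strands~\cite{SW25}, and then proved that the model
is magnifiable~\cite{SW26}. They view a symmetric structure as a pizza, cut it
into identical slices, and sum over slices. One pizza can usually be cut in
several places, and much of their proof goes into describing the possible cuts
and making sure that each pizza is counted once.

\subsection{Main result}

We give a new proof of the main theorem of~\cite{SW26}, with the same model and
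the same bounds.

\begin{theorem}[Shalaby and Woods~\cite{SW26}]\label{thm:main}
Given $c=\OO(1)$ DNA or RNA strands with $N$ bases in total, and any real
$\alpha$, the magnified partition function $Q_\alpha$ of the unpseudoknotted
nearest neighbour model can be computed in $\OO(N^3(c-1)!)$ time and $\OO(N^2)$
space.
\end{theorem}

As in~\cite{Dirks,SW26}, operations on real numbers have unit cost. The proof uses
no lemma from~\cite{SW25,SW26}.

\subsection{Paper structure, key ideas and their sources}

Section~\ref{sec:def} defines the model and states the classical symmetry-naive
algorithm. The proof of Theorem~\ref{thm:main} then takes three steps.
Section~\ref{sec:divisor} writes $Q_\alpha$ in terms of sums over symmetric
structures. Section~\ref{sec:roll} rolls each symmetric structure up into a cone,
so that its identical parts lie on top of each other. What remains is a smaller
structure with one marked loop, the one at the tip. Rolling involves no choice,
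so there is no overcounting to repair. Section~\ref{sec:proof} sums over marked
structures with the classical algorithm. Section~\ref{sec:app} recovers the MFE
and the density of states. Table~\ref{table} compares the two proofs.

\begin{table}[t]
\centering\small
\begin{tabular}{p{3.9cm}p{6.6cm}p{4.2cm}}
\toprule
Task & Shalaby and Woods~\cite{SW26} & This paper\\
\midrule
Apply the symmetry penalty & Two conversion algorithms
 & One identity (Lemma~\ref{lem:divisor})\\
Describe symmetric structures & Backbone cuts, nests, template slices, and
 structural lemmas from~\cite{SW25} & One bijection (Lemma~\ref{lem:roll})\\
Count each structure once & A criterion that selects one cut & Not needed\\
Evaluate the sum & The classical recursion, followed by new recursions for $R=2$
 and $R>2$ & The classical recursion\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}\label{table}
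\end{table}

From~\cite{SW25,SW26} we keep two ideas: to sum over all $d$-fold symmetric
structures and separate the maximum symmetry degrees afterwards, and that such a
structure has one central loop while its other loops occur $d$ times. The
remaining tools are also known. Rolling up is Liskovets' quotient method for
counting unrooted planar maps~\cite{Liskovets}; see~\cite{Fusy} for an account
and~\cite{Tomasini} for its use on plane trees. Lemma~\ref{lem:divisor} is a
weighted form of Burnside's lemma, and related divisor sums appear in the
enumeration of circular RNA structures~\cite{CM}. Running a dynamic program on
dual numbers is forward-mode differentiation, also known as the expectation
semiring~\cite{Eisner}, and running the multi-stranded recursions over different
algebras is standard practice~\cite{Fornace}. Our contribution is to see that the
marked loop fits the classical recursion, so that these tools prove
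Theorem~\ref{thm:main} with nothing added.

\subsection{Future work}

\begin{enumerate}
\item For $\alpha>1$ our formula, like that of~\cite{SW26}, involves subtraction.
Is there an equally short formula without it? One could then hope to evaluate it
in the $(\min,+)$ algebra and return an MFE structure, as asked in~\cite{SW26}.
\item Decoding the energy landscape from one large $\alpha$ uses numbers with
$\OO(N^2)$ bits. What is the best running time when bit operations are counted?
\end{enumerate}

\section{Definition of multi-stranded systems and their weights}\label{sec:def}

\subsection{Diagrams and loops}

A \emph{strand} is a word over the four bases. Of the pairing rule we use only
that no letter is complementary to itself. Let $\Pi$ be the set of distinct
circular orderings of the $c$ strands, where strands with equal sequences are
interchangeable, so $|\Pi|\le(c-1)!$. Given $\pi\in\Pi$, space the bases evenly
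round the unit circle and number them $1,\dots,N$ modulo $N$, starting at the
beginning of a strand. \emph{Gap} $i$ lies between bases $i$ and $i+1$. It is a
\emph{nick} if base $i$ ends a strand, and a \emph{bond} otherwise.

\begin{definition}[Diagram, loop]
A \emph{diagram} on $\pi$ is a set of pairs of complementary bases that can be
drawn as disjoint arcs in the disc, or equivalently as disjoint straight chords.
Its \emph{loops} are the regions into which the arcs divide the disc.
\end{definition}

Walking round a loop, one reads a cyclic sequence of lettered bases, pairs, bonds
and nicks. This \emph{boundary sequence} does not depend on the drawing. Loops
with the same boundary sequence are \emph{copies} of each other.

\begin{remark}[Connectedness is local]\label{rem:connected}
A diagram connects all the strands if and only if no loop has two
nicks~\cite{Dirks}. Indeed, the arcs and all $N$ gaps are the edges of a connected
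plane graph. Deleting the nicks disconnects it exactly when their dual edges
contain a cycle. Each of these dual edges joins the outer face to a loop, so this
happens exactly when two nicks lie on the same loop.
\end{remark}

\subsection{The nearest neighbour energy model}

\begin{definition}[Loop energies]\label{def:model}
The energy $\Delta G(\ell)$ depends only on the boundary sequence of $\ell$. A loop
with one nick is \emph{exterior} and has energy $0$. A loop with no nick, $k$ pairs
and $m$ unpaired bases is one of the following.
\begin{itemize}
\item A \emph{hairpin} ($k=1$), whose energy can be evaluated in $\OO(1)$ time.
\item An \emph{interior loop} ($k=2$, including stacks and bulges), whose energy
can be evaluated in $\OO(1)$ time. If its two sides have $s,t\ge4$ unpaired bases,
the energy is the sum of a function of $s+t$, a function of $|s-t|$, and one term
for each pair with its neighbouring bases.\footnote{This is the usual form of
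interior loop energies, and the cubic bounds in~\cite{Dirks,SW26} rely on it
through~\cite{DP}. For arbitrary interior loop energies, those results and ours
hold with $N^4$ in place of $N^3$.}
\item A \emph{multiloop} ($k\ge3$), with energy
$\Delta G^{\mathrm{multi}}_{\mathrm{init}}+k\,\Delta G^{\mathrm{multi}}_{\mathrm{bp}}
+m\,\Delta G^{\mathrm{multi}}_{\mathrm{nt}}$.
\end{itemize}
Loops with two or more nicks are \emph{forbidden}, as are any hairpins that the
model regards as too short.
\end{definition}

Fix $\alpha$ from now on. The \emph{weight} of a loop is
$w(\ell)=\e^{-\alpha\Delta G(\ell)/\kT}$, or $w(\ell)=0$ if $\ell$ is forbidden. The
weight of a diagram is $w(S)=\prod_{\ell\in S}w(\ell)$. By
Remark~\ref{rem:connected}, disconnected diagrams have weight $0$, so we may always
sum over all diagrams. A multiloop has weight $ab^ku^m$, where $a,b,u$ are the
weights of the three multiloop parameters.

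\subsection{Rotational symmetry}

Let $v=v(\pi)$ be the largest integer such that $\pi$, as a word of strands, is a
$v$th power. The rotations by multiples of $N/v$ bases form a cyclic group of order
$v$, which acts on diagrams and preserves $w$. Let $R(S)$ be the order of the
stabiliser of $S$. For $d\mid v$, call $S$ \emph{$d$-fold symmetric} if rotation by
$N/d$ bases fixes it. A cyclic group has just one subgroup of each possible order,
so this holds exactly when $d\mid R(S)$.

Let $\Omega(\pi)$ contain one diagram from each orbit of diagrams without forbidden
loops. A connected unpseudoknotted structure is free of crossings in exactly one
circular ordering of its strands~\cite[Theorem~2.1]{Dirks}, and the ensemble
$\Omega$ is the disjoint union of the sets $\Omega(\pi)$. So
Eqs.~\eqref{eq:energy} and~\eqref{eq:Qalpha} give
\begin{equation}\label{eq:goal}
Q_\alpha=\kappa\sum_{\pi\in\Pi}\ \sum_{S\in\Omega(\pi)}R(S)^{-\alpha}\,w(S),
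\qquad\text{where }\kappa=\e^{-\alpha(c-1)\Gassoc/\kT}.
\end{equation}

\subsection{The symmetry-naive algorithm}

An interior loop has pairs $(i,j)$ and $(p,q)$ with $i<p<q<j$, and sides of lengths
$s=p-i-1$ and $t=j-q-1$. Call a function on interior loops \emph{standard} if it
equals $f(s+t)\,g(s-t)\,h(i,j)\,h'(p,q)$ whenever $s,t\ge4$, and both it and these
four factors can be evaluated in $\OO(1)$ time. By Definition~\ref{def:model}, $w$
and its powers are standard.

\begin{theorem}[Dirks et al.~\cite{Dirks}]\label{thm:naive}
Take an ordering with $n$ bases, and give its loops weights $W(\ell)$ in a
commutative ring $K$ with unit-cost operations. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item $W$ is $1$ on loops with one nick, and $0$ on loops with more;
\item on hairpins, $W$ can be evaluated in $\OO(1)$ time;
\item on interior loops, $W$ is a sum of at most two standard functions;
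\item on multiloops, $W=a_0b_0^{\,k}u_0^{\,m}$ for fixed $a_0,b_0,u_0\in K$.
\end{enumerate}
Then $Z=\sum_D\prod_{\ell\in D}W(\ell)$, summed over all diagrams $D$, can be
computed in $\OO(n^3)$ time and $\OO(n^2)$ space.
\end{theorem}

The published algorithm is for $K=\mathbb R$ and one standard function, and handles
interior loops by the method of~\cite{LZP,DP}. The same recursions give the form
above: they need only addition and multiplication, and the two summands in (iii)
can be processed one after the other. Appendix~\ref{app:naive} writes them out so
that this can be checked. They make no reference to symmetry.

\section{Distinguishability: one sum over divisors}\label{sec:divisor}

Fix $\pi$, and for $d\mid v$ let $F_d=F_d(\pi)$ be the total weight of all $d$-fold
symmetric diagrams on $\pi$.

\begin{lemma}[Divisor sum]\label{lem:divisor}
Let $\psi$ be a real function on the positive integers, and define
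$\lambda_1,\lambda_2,\dots$ recursively by $\sum_{d\mid r}\lambda_d=r\,\psi(r)$. Then
\[
\sum_{S\in\Omega(\pi)}\psi(R(S))\,w(S)=\frac1v\sum_{d\mid v}\lambda_dF_d .
\]
\end{lemma}

\begin{proof}
The orbit of $S$ has $v/R(S)$ members, all with the same values of $w$ and $R$.
Summing over all diagrams $S$ on $\pi$, the left side therefore equals
\[
\frac1v\sum_S R(S)\,\psi(R(S))\,w(S)
=\frac1v\sum_S\ \sum_{d\mid R(S)}\lambda_d\,w(S)
=\frac1v\sum_{d\mid v}\lambda_dF_d .\qedhere
\]
\end{proof}

For $\psi(r)=r^{-\alpha}$ the coefficients are Jordan's totient,
$\lambda_d=d^{1-\alpha}\prod_{p\mid d}(1-p^{\alpha-1})$ with $p$ prime. At $\alpha=1$
only $\lambda_1$ is nonzero, and we recover the division by $v$ in~\cite{Dirks}. At
$\alpha=0$ we recover Burnside's lemma.

\section{Rolling up a symmetric pizza}\label{sec:roll}

For a loop $\ell$, let $\ell^d$ be the loop whose boundary sequence is that of
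$\ell$ repeated $d$ times. It has $d$ times as many pairs, unpaired bases and nicks
as $\ell$.

\begin{lemma}[Rolling]\label{lem:roll}
Let $\pi=\sigma^d$ with $d\ge2$. The $d$-fold symmetric diagrams $S$ on $\pi$ are in
bijection with the pairs $(D,\ell)$, where $D$ is a diagram on $\sigma$ and $\ell$ is
a loop of $D$. The loops of $S$ are $\ell^d$ and $d$ copies of each other loop of
$D$. Hence
\begin{equation}\label{eq:marked}
F_d=\sum_{D}\ \sum_{\ell\in D}\ w(\ell^d)\prod_{\ell'\in D,\ \ell'\ne\ell}w(\ell')^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $n=N/d$. In this proof a rotation means one by a multiple of $n$ bases. The map
$\phi(z)=z^d$ on the closed unit disc of $\mathbb C$ identifies exactly those points
that differ by a rotation. It wraps the circle of $\pi$ around the circle of
$\sigma$, preserving letters and nicks, and away from $0$ it is a $d$-sheeted
covering.

\emph{Unrolling.} Given $(D,\ell)$, draw $D$ with $0$ inside $\ell$ and take the
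preimage under $\phi$. Each arc lifts to $d$ disjoint arcs, so we obtain a $d$-fold
symmetric diagram $S$. A loop other than $\ell$ is a topological disc that misses
$0$, so it lifts to $d$ copies of itself. The preimage of $\ell$ is a single region,
whose boundary runs $d$ times round that of $\ell$. So $S$ has the stated loops.

\emph{Unrolling is well defined and injective.} The arc of a pair $(p,q)$, with
$1\le p<q\le n$, can be slid without meeting $0$ onto the part of the circle on its
side away from $\ell$. If that part is $[p,q]$, the arc lifts to the rotations of
$(p,q)$. Otherwise it lifts to the rotations of $(q,p+n)$. Thus $S$ depends only on
$(D,\ell)$. Conversely, reducing $S$ modulo $n$ gives $D$. The two possible lifts of
an arc differ because $d\ge2$, so $S$ also tells us on which side of each arc $\ell$
lies. This determines $\ell$, since any two loops are separated by an arc.

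\emph{Unrolling is surjective.} Draw a $d$-fold symmetric $S$ with straight chords.
A nontrivial rotation that fixed a chord would swap its ends, which would then carry
the same letter and could not be paired. So the $d$ rotations of a chord are distinct
chords of $S$, and hence disjoint. It follows that no chord passes through $0$, that
$\phi$ is injective on each chord, and that any two chords have equal or disjoint
images. The images therefore form a diagram $D$ on $\sigma$, and $S$ is obtained by
unrolling $D$ and its loop containing $0$.
\end{proof}

\section{Computing $Q_\alpha$: marking a loop by differentiation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Eq.~\eqref{eq:goal} and Lemma~\ref{lem:divisor} with $\psi(r)=r^{-\alpha}$,
\begin{equation}\label{eq:final}
Q_\alpha=\kappa\sum_{\pi\in\Pi}\frac1{v(\pi)}\sum_{d\mid v(\pi)}\lambda_d\,F_d(\pi).
\end{equation}
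Theorem~\ref{thm:naive} with $W=w$ computes $F_1(\pi)$. For $d\ge2$, write
$\pi=\sigma^d$ and work in the ring of dual numbers
$K=\mathbb R[\delta]/(\delta^2)$, whose elements are stored as pairs of reals. Give
each loop on $\sigma$ the weight
\[
W(\ell)=w(\ell)^d+\delta\,w(\ell^d).
\]
Expanding the product in $Z=\sum_D\prod_{\ell\in D}W(\ell)$ shows that the
coefficient of $\delta$ is the right side of Eq.~\eqref{eq:marked}, which is
$F_d(\pi)$. These weights meet the conditions of Theorem~\ref{thm:naive}:
\begin{enumerate}[label=(\roman*)]
\item If $\ell$ has a nick then $\ell^d$ has at least two, so $W(\ell)=w(\ell)^d$.
This is $1$ for one nick and $0$ for more.
\item If $\ell$ is a hairpin then $\ell^d$ is an interior loop or a multiloop, so
$W(\ell)$ can be evaluated in $\OO(1)$ time.
\item If $\ell$ is an interior loop then $\ell^d$ is a multiloop with $2d$ pairs, so
$W(\ell)=w(\ell)^d+\delta\,ab^{2d}u^{d(s+t)}$. Both summands are standard.
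\item If $\ell$ is a multiloop then so is $\ell^d$, and
$W(\ell)=(a^d+\delta a)\,(b^d)^k\,(u^d)^m$.
\end{enumerate}
So each $F_d(\pi)$ takes $\OO((N/d)^3)$ time and $\OO(N^2)$ space. As
$\sum_d d^{-3}$ converges, each ordering takes $\OO(N^3)$ time. There are at most
$(c-1)!$ orderings and the space is reused, so Eq.~\eqref{eq:final} is evaluated in
$\OO(N^3(c-1)!)$ time and $\OO(N^2)$ space.
\end{proof}

\begin{example}
Take two copies of the strand $X=\mathrm{AT}$, so that $\pi=XX$ and $v=2$. The
connected diagrams are $\{(2,3)\}$, $\{(1,4)\}$, and their union, which contains a
stack of some weight $\tau$. So $F_1=2+\tau$. On $\sigma=X$ there are two diagrams:
the empty one, and $\{(1,2)\}$. The hairpin $\ell$ of the latter is too short to be
allowed, but $\ell^2$ is the stack, so $W(\ell)=\delta\tau$. Thus $Z=1+\delta\tau$ and
$F_2=\tau$. Eq.~\eqref{eq:final} gives
\[
Q_\alpha=\tfrac{\kappa}{2}\bigl(2+\tau+(2^{1-\alpha}-1)\tau\bigr)
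=\kappa\,(1+2^{-\alpha}\tau),
\]
which accounts for one asymmetric structure and one structure with $R=2$.
\end{example}

\section{Applications: reading off the energy landscape}\label{sec:app}

As in~\cite{SW26}, one large value of $\alpha$ gives the whole landscape. The idea of
decoding energy levels from a magnified sum is due to~\cite{DSW,SW26}. Here we also
allow the floor function at unit cost.

\begin{corollary}
Suppose that every loop energy is an integer multiple of a constant $\varepsilon>0$,
and is at most linear in the size of the loop in absolute value. Then the MFE, and
the number of structures at every occupied energy level, can be computed in
$\OO(N^3(c-1)!)$ time and $\OO(N^2)$ space.
\end{corollary}

\begin{proof}
Take $\alpha=\kT N\log(4)/\varepsilon$, so that a structure with total loop energy
$j\varepsilon$ has weight $4^{-Nj}$. For each $\pi$ compute the sums $F_d$ as above.
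For each $r\mid v(\pi)$, Lemma~\ref{lem:divisor} with $\psi$ the indicator function
of $r$ then gives $\sum_j n_j4^{-Nj}$, where $n_j$ counts the $S\in\Omega(\pi)$ with
$R(S)=r$ and total loop energy $j\varepsilon$. A diagram is determined by its
dot-bracket word, so $n_j\le3^N<4^N$, and the $n_j$ are the digits of this number in
base $4^N$. Since $|j|=\OO(N)$, they can be read off in $\OO(N)$ operations. The
structures counted by $n_j$ have free energy
$j\varepsilon+(c-1)\Gassoc+\kT\log r$. Adding the counts at equal energies, over all
$\pi$ and $r$, gives the density of states. Its lowest occupied level is the MFE.
\end{proof}

\subsubsection*{Declaration of AI use}
The argument and the text of this paper were produced by a large language model.

\begin{thebibliography}{99}\small

\bibitem{CM} J.~A. Cuesta and S.~Manrubia. Enumerating secondary structures and
structural moieties for circular RNAs. arXiv:1607.04435, 2016.

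\bibitem{Dirks} R.~M. Dirks, J.~S. Bois, J.~M. Schaeffer, E.~Winfree and N.~A. Pierce.
Thermodynamic analysis of interacting nucleic acid strands. \emph{SIAM Review},
49(1):65--88, 2007.

\bibitem{DP} R.~M. Dirks and N.~A. Pierce. A partition function algorithm for nucleic
acid secondary structure including pseudoknots. \emph{Journal of Computational
Chemistry}, 24(13):1664--1677, 2003.

\bibitem{DSW} G.~Ducloz, A.~Shalaby and D.~Woods. Algorithmic hardness of the partition
function for nucleic acid strands. In \emph{DNA31}, LIPIcs 347, article 1, 2025.
arXiv:2506.19756.

\bibitem{Eisner} J.~Eisner. Parameter estimation for probabilistic finite-state
transducers. In \emph{Proceedings of ACL}, pages 1--8, 2002.

\bibitem{Fornace} M.~E. Fornace, N.~J. Porubsky and N.~A. Pierce. A unified dynamic
programming framework for the analysis of interacting nucleic acid strands: enhanced
models, scalability, and speed. \emph{ACS Synthetic Biology}, 9(10):2665--2678, 2020.

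\bibitem{Fusy} \'E.~Fusy. Counting unrooted maps using tree-decomposition.
arXiv:math/0601123, 2006.

\bibitem{HRS} I.~L. Hofacker, C.~M. Reidys and P.~F. Stadler. Symmetric circular
matchings and RNA folding. \emph{Discrete Mathematics}, 312(1):100--112, 2012.

\bibitem{Liskovets} V.~A. Liskovets. Enumeration of nonisomorphic planar maps.
\emph{Selecta Mathematica Sovietica}, 4:303--323, 1985.

\bibitem{LZP} R.~B. Lyngs{\o}, M.~Zuker and C.~N.~S. Pedersen. Fast evaluation of
internal loops in RNA secondary structure prediction. \emph{Bioinformatics},
15(6):440--445, 1999.

\bibitem{McCaskill} J.~S. McCaskill. The equilibrium partition function and base pair
binding probabilities for RNA secondary structure. \emph{Biopolymers}, 29:1105--1119,
1990.

\bibitem{SW25} A.~Shalaby and D.~Woods. An efficient algorithm to compute the minimum
free energy of interacting nucleic acid strands. In \emph{ICALP}, LIPIcs 334, article
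130, 2025. arXiv:2407.09676.

\bibitem{SW26} A.~Shalaby and D.~Woods. One partition function call to rule them all:
Efficiently computing the equilibrium energy landscape of multiple nucleic acid
strands. arXiv:2611.27945, 2026.

\bibitem{Tomasini} J.~Tomasini. Topological enumeration of complex polynomial vector
fields. arXiv:1307.3850, 2013.

\end{thebibliography}

\appendix
\section{Appendix: the classical recursions behind Theorem~\ref{thm:naive}}
\label{app:naive}

These are the recursions of~\cite{McCaskill,Dirks,LZP,DP} in our notation. For a
diagram on an interval of bases, its \emph{inner weight} is the product of $W$ over
the loops enclosed by its pairs. Let $B(i,j)$ be the total inner weight of the
diagrams on bases $i,\dots,j$ that contain the pair $(i,j)$. All tables are filled in
order of increasing $j-i$. Prefix counts tell us in $\OO(1)$ time whether a range of
gaps contains a nick.

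\paragraph{Multiloops and exterior loops.}
Given a diagram on bases $i+1,\dots,j-1$, let $k$, $m$ and $e$ count its pairs, its
unpaired bases and the nicks among gaps $i,\dots,j-1$, in each case omitting those
enclosed by a pair. Let $P_{b,u}(i,j)$ be the sum, over all such diagrams, of the
inner weight times $(bx)^ku^my^e$. We work in $K[x,y]$ modulo $x^3=x^2$ and $y^2=0$.
So each entry has six coefficients, and $x^2$ stands for at least two pairs. Put
$\gamma_i=y$ if gap $i$ is a nick, and $\gamma_i=1$ otherwise. Then
$P_{b,u}(i,i+1)=\gamma_i$. For $j>i+1$, base $j-1$ is either unpaired or paired with
some $p$, so
\[
P_{b,u}(i,j)=\gamma_{j-1}\Bigl(u\,P_{b,u}(i,j-1)
+bx\sum_{i<p<j-1}P_{b,u}(i,p)\,B(p,j-1)\Bigr).
\]
Let $E(i,j)$ be the coefficient of $y$ in $P_{1,1}(i,j)$ at $x=1$. If bases $i$ and
$j$ are not complementary then $B(i,j)=0$. Otherwise, splitting on the type of loop
that $(i,j)$ closes gives
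\[
B(i,j)=H(i,j)+I(i,j)+a_0b_0\,[x^2y^0]P_{b_0,u_0}(i,j)+E(i,j).
\]
Here $H(i,j)$ is the weight of the hairpin closed by $(i,j)$, or $0$ if a nick lies
between $i$ and $j$. The term $I(i,j)$ is the sum of $W(\ell)B(p,q)$ over the interior
loops $\ell$ with pairs $(i,j)$ and $(p,q)$. Finally $Z=E(0,n+1)$, where gap $0$ is
treated as a bond so that the nick at gap $n$ is counted once.

\paragraph{Interior loops.}
The sum $I(i,j)$ is linear in the interior loop weights, so we may treat each standard
summand separately. Its $\OO(n)$ terms with $\min(s,t)<4$ are added directly. The rest
sum to $h(i,j)\sum_r f(r)X(i,j,r)$, where $X(i,j,r)$ is the sum of
$g(s-t)\,h'(p,q)\,B(p,q)$ over those $(p,q)$ with $s,t\ge4$, with $s+t=r$, and with no
nick on either side. The terms of $X(i,j,r)$ with $s,t\ge5$ add up to $X(i+1,j-1,r-2)$
if gaps $i$ and $j-1$ are both bonds, and to $0$ otherwise. At most two terms remain,
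so each entry of $X$ takes $\OO(1)$ time. We store $X$ only for the three most recent
values of $j-i$.

Every $(i,j)$ thus takes $\OO(n)$ time, for a total of $\OO(n^3)$ time and $\OO(n^2)$
space. \qed

\end{document}
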